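\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,eucal}

\calclayout

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Modl}{{\operatorname{\mathsf{--Mod}}}}
\newcommand{\Contra}{{\operatorname{\mathsf{--Contra}}}}
\newcommand{\Comodl}{{\operatorname{\mathsf{--Comod}}}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}
\newcommand{\sE}{\mathsf E}

\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}

\begin{document}

\title[Locally finite contramodules]{Locally finite contramodules \\
via a Krull intersection argument}
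\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We give a short, self-contained proof of Positselski's description of
the locally finite contramodules over the coalgebra of a lower strictly
locally finite $k$-linear category.
 The proof uses a single lemma, a form of Nakayama's lemma for
collections of vector subspaces.
 The same lemma shows that the contramodule forgetful functor is fully
faithful.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
\medskip

 Let $\sE$ be a small $k$-linear category, and let $P$ be a \emph{left\/
$\sE$-module}, that is, a $k$-linear functor from $\sE$ to vector spaces.
 Given finitely many morphisms $f_i\colon x_i\rarrow y$ and vectors
$p_i\in P(x_i)$, one can form the vector $\sum_i f_ip_i\in P(y)$.
 When $\sE$ is locally finite, the duals of its Hom spaces make up
a coalgebra~$\C_\sE$.
 In a $\C_\sE$-contramodule, the expression $\sum_i f_ip_i$ also has
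a value for infinite families, provided that each object occurs only
finitely often among the~$x_i$.
 Forgetting these infinite sums gives a functor
$\Theta_\sE\colon\C_\sE\Contra\rarrow\sE\Modl$.

 There is one evident way to supply a module with infinite sums.
 The module $P$ is called \emph{contrafinite} if, for each~$y$, only
finitely many objects~$x$ have a morphism $x\rarrow y$ acting
nontrivially in~$P$.
 All the sums in question then have finitely many nonzero terms.
 The main theorem of Positselski's paper~\cite[Theorem~4.2]{Plf} says
that, if $\sE$ is lower strictly locally finite and all the spaces $P(x)$
are finite-dimensional, then $P$ comes from a contramodule exactly when
it is contrafinite.

 The hard implication is that such a contramodule must be contrafinite.
 The only earlier proof known to us is the one in~\cite{Plf}.
 It first shows that $\Theta_\sE$ is fully
faithful~\cite[Theorem~3.7]{Plf}.
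 It then uses the combinatorics of iterated frontiers to show that
contrafinite modules are closed under
extensions~\cite[Lemmas~4.6 and~4.8]{Plf}, and constructs the largest
contrafinite quotient of~$P$ \cite[Lemmas~4.9 and~4.10]{Plf}.
 Full-and-faithfulness makes the kernel of this quotient map
a subcontramodule, so that the contramodule Nakayama lemma
of~\cite[Lemma~A.2.1]{Psemi} applies to it.

 The proof in Section~\ref{contramodules-secn} below dispenses with
full-and-faithfulness, iterated frontiers, and extensions.
 Let $K(y)\subset P(y)$ be the space of vectors that can be generated
from outside any finite set of objects.
 A one-line computation shows that $K(y)$ is generated by the spaces
$K(x)$ with $x$ strictly below~$y$.
 A telescoping sum then shows that $K=0$, and this is the theorem.
 The telescoping argument works for arbitrary vector subspaces, so we
never need to know that $K$ is a subcontramodule.

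 The two steps follow the pattern of the classical proof of Krull's
intersection theorem.
 The telescoping sum is due to Positselski: it underlies the known
contramodule Nakayama lemmas~\cite[Lemma~A.2.1]{Psemi},
\cite[Lemma~6.14]{PR}.
 The closest precedent for our Lemma~\ref{nakayama}
is~\cite[Lemma~4.2]{Pcta}, which treats subgroups $D=sD+tD$ of a group
with an $[s,t]$-power infinite summation operation.
 Our contribution is the direct reduction of the main theorem to a lemma
of this kind.

 The definitions are recalled in Section~\ref{preliminaries-secn}.
 For completeness we also prove the companion theorem on
comodules~\cite[Theorem~2.7]{Plf} and the easy implication for
contramodules; these two arguments are essentially those of~\cite{Plf}.
 Example~\ref{one-object-counterex} answers~\cite[Question~4.12]{Plf}
in the negative.
 In the final Section~\ref{fully-faithful-secn} we deduce
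full-and-faithfulness of $\Theta_\sE$ from Lemma~\ref{nakayama}, so that
the description of locally finite contramodules covers their morphisms
as well.
 No result from the literature is used in the proofs.

\Section{Preliminaries on Locally Finite Categories and Contramodules}
\label{preliminaries-secn}

 The terminology and conventions are those of~\cite[Sections~1--4]{Plf}.
 Throughout, $k$~is a field and $\sE$ is a small $k$-linear category.
 We write $\sE(x,y)=\Hom_\sE(x,y)$ and denote the identity morphism
of~$x$ by~$e_x$.
 A product of two vector subspaces means the span of the products of
their elements.
 A sum of subspaces always consists of finite sums of vectors.

\begin{defn}
 Let $\preceq$ be the smallest preorder on the objects such that
$x\preceq y$ whenever $\sE(x,y)\ne0$.
 Write $x\prec y$ if $x\preceq y$ and $y\not\preceq x$.
 The category $\sE$ is \emph{locally finite} if all the spaces $\sE(x,y)$
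are finite-dimensional and all the intervals
$[x,y]=\{z\mid x\preceq z\preceq y\}$ are finite.

 A locally finite category is \emph{lower strictly locally finite} if
each object~$y$ admits a finite set $X_y$ of objects $x\prec y$ such that
\begin{equation} \label{factorization}
 \sE(z,y)=\sum\nolimits_{x\in X_y}\sE(x,y)\,\sE(z,x)
\end{equation}
for all $z\prec y$.
 Both sides vanish when $z\not\preceq y$.
 Hence \eqref{factorization} holds for all $z$ outside
the finite set~$[y,y]$.
\end{defn}

\begin{defn}
 A left $\sE$-module $P$ is \emph{locally finite} if
$\dim_kP(x)<\infty$ for all~$x$.
 It is \emph{contrafinite} if each object~$y$ admits a finite set of
objects $A_y$ such that $\sE(z,y)P(z)=0$ for all $z\notin A_y$.
\end{defn}

\begin{constr} \label{coalgebra}
 For a locally finite category $\sE$, put
$$
 \C=\C_\sE=\bigoplus\nolimits_{x,y}\sE(x,y)^*,
 \qquad\text{so that}\qquad
 \C^*=\prod\nolimits_{x,y}\sE(x,y).
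$$
 Since the intervals are finite, $\C^*$ is an algebra under matrix
multiplication.
 Every morphism of $\sE$ is an element of this algebra, and
noncomposable morphisms have zero product.
 The counit $\epsilon\in\C^*$ of $\C$ is the identity matrix.
 The comultiplication $\mu(c)=\sum c_{(1)}\ot c_{(2)}$ is determined by
the rule
$$
 (ab)(c)=\sum b(c_{(1)})\,a(c_{(2)}), \qquad a,b\in\C^*.
$$

 Choose a basis in each space $\sE(x,y)$.
 Let $B$ be the union of these bases, and let $B_y\subset B$ consist of
the morphisms with target~$y$.
 The dual bases together form a basis $(f^*)_{f\in B}$ of~$\C$, in which
$\mu(h^*)=\sum_{f,g\in B}h^*(fg)\,g^*\ot f^*$.
\end{constr}

 A \emph{left\/ $\C$-contramodule} is a vector space $\fP$ with a linear
map $\pi\colon\Hom_k(\C,\fP)\rarrow\fP$ such that
\begin{equation} \label{axioms}
 \pi\bigl(c\mapsto\epsilon(c)p\bigr)=p
 \quad\text{and}\quad
 \pi(\pi\circ u)=
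 \pi\Bigl(c\mapsto\sum u(c_{(2)})(c_{(1)})\Bigr)
\end{equation}
for all $p\in\fP$ and all linear maps $u\colon\C\rarrow\Hom_k(\C,\fP)$.
 Morphisms of contramodules are the linear maps compatible with~$\pi$.

 We use the customary notation of infinite sums
(cf.~\cite[Sections~2.1 and~2.3]{Prev}).
 Call a family $(a_i)_{i\in I}$ in $\C^*$ \emph{summable} if, for each
$c\in\C$, only finitely many of the scalars $a_i(c)$ are nonzero.
 For instance, a family of morphisms of $\sE$ is summable if each object
is the source of only finitely many of its members.
 For a summable family and arbitrary vectors $p_i\in\fP$, put
$$
 \sum\nolimits_i a_ip_i=
 \pi\Bigl(c\mapsto\sum\nolimits_i a_i(c)p_i\Bigr).
$$
 This expression is linear in $(a_i)$ and in~$(p_i)$.
 Terms with $a_i=0$ may be omitted, and the index set may be split into
finitely many parts.
 If $(a_i)_{i\in I}$ and all the families $(b_{ij})_{j\in J_i}$ are
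summable, then so is $(a_ib_{ij})$, because $\mu(c)$ is a finite sum of
decomposable tensors.
 The second axiom in~\eqref{axioms}, applied to
$u(c)(c')=\sum_{i,j}a_i(c)b_{ij}(c')p_{ij}$, reads
\begin{equation} \label{associativity}
 \sum\nolimits_i a_i\Bigl(\sum\nolimits_j b_{ij}p_{ij}\Bigr)
 =\sum\nolimits_{i,j}(a_ib_{ij})p_{ij}.
\end{equation}

\begin{constr}
 The one-term sums $ap$ make a left $\C$-contramodule $\fP$ a left
$\C^*$-module.
 The left $\sE$-module $P=\Theta_\sE(\fP)$ has the components
$P(x)=e_x\fP$, with morphisms acting as elements of~$\C^*$.

 Similarly, a left $\C$-comodule $\M$ with the coaction
$\nu\colon\M\rarrow\C\ot_k\M$ is a left $\C^*$-module by the rule
$am=(a\ot\id)\nu(m)$.
 The left $\sE$-module $M=\Upsilon_\sE(\M)$ has the components
$M(x)=e_x\M$.
 A comodule or contramodule is called \emph{locally finite} if its
$\sE$-module is.
\end{constr}

\Section{Locally Finite Comodules}

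 The comodule case is elementary, and nothing below depends on it.

\begin{thm}[{\cite[Theorem~2.7]{Plf}}]
 Let $M$ be a locally finite left module over a locally finite
$k$-linear category\/~$\sE$.
 Then $M$ lies in the essential image of\/
$\Upsilon_\sE\colon\C_\sE\Comodl\rarrow\sE\Modl$ if and only if, for
each object~$x$, one has\/ $\sE(x,y)M(x)=0$ for all but finitely
many~$y$.
\end{thm}

\begin{proof}
 ``Only if'': suppose that $M=\Upsilon_\sE(\M)$.
 As $M(x)$ is finite-dimensional, we have $\nu(M(x))\subset U\ot_k\M$
for a finite-dimensional subspace $U\subset\C$.
 For all but finitely many~$y$, the elements of $\sE(x,y)$ vanish on~$U$,
and so act by zero on~$M(x)$.

 ``If'': put $\M=\bigoplus_xM(x)$, and let a morphism with source~$x$
act by zero on the summands other than~$M(x)$.
 By assumption, the sum $\nu(m)=\sum_{f\in B}f^*\ot fm$ is finite.
 Paired with $g\ot f$, where $f$, $g\in B$, the coassociativity equation
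for~$\nu$ becomes $f(gm)=(fg)m$.
 The counitality equation becomes $\sum_xe_xm=m$.
 Thus $\M$ is a comodule, and $\Upsilon_\sE(\M)=M$.
\end{proof}

\Section{Locally Finite Contramodules} \label{contramodules-secn}

 We now come to the main theorem.

\begin{thm}[{\cite[Theorem~4.2]{Plf}}] \label{main-theorem}
 Let $P$ be a locally finite left module over a lower strictly locally
finite $k$-linear category\/~$\sE$.
 Then $P$ lies in the essential image of\/
$\Theta_\sE\colon\C_\sE\Contra\rarrow\sE\Modl$ if and only if $P$ is
contrafinite.
\end{thm}

\begin{proof}[Proof of the ``if'' implication]
 Put $\fP=\prod_yP(y)$, and denote components by subscripts.
 For $t\in\Hom_k(\C,\fP)$, set
$$
 \pi(t)_y=\sum\nolimits_{(f\colon x\to y)\in B_y}f\,t(f^*)_x.
$$
 This is an ordinary finite sum in $P(y)$, since only the objects
$x\in A_y$ contribute.
 The first axiom in~\eqref{axioms} holds because
$\sum_{f\in B_y}\epsilon(f^*)f=e_y$.
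 By the formula for $\mu(h^*)$ in Construction~\ref{coalgebra}, both
sides of the second axiom have the $y$-component
$$
 \sum\nolimits_{(f\colon x\to y)\in B_y,\ (g\colon z\to x)\in B_x}
 fg\;u(f^*)(g^*)_z.
$$
 This sum is finite too, as its terms vanish unless $x$ and~$z$ both
belong to~$A_y$.
 So $\fP$ is a contramodule.
 A morphism $f\colon x\rarrow y$ takes $p\in\fP$ to the vector $fp_x$
placed in the component~$y$; hence $\Theta_\sE(\fP)\simeq P$.
\end{proof}

 The converse requires one lemma (cf.~\cite[Lemma~A.2.1]{Psemi}
and~\cite[Lemma~4.2]{Pcta}).

\begin{lem} \label{nakayama}
 Let\/ $\sE$ be a locally finite $k$-linear category and\/ $\fP$ be
a left\/ $\C_\sE$-contramodule.
 Suppose that vector subspaces $K(x)\subset e_x\fP$ satisfy
$$
 K(y)\subset\sum\nolimits_{x\prec y}\sE(x,y)K(x)
 \qquad\text{for all objects~$y$.}
$$
 Then $K(y)=0$ for all~$y$.
\end{lem}

\begin{proof}
 Let $p\in K(y)$.
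 We build a rooted tree whose vertices~$i$ are labelled by a morphism
$f_i\colon x_i\rarrow y$ and a vector $p_i\in K(x_i)$.
 The root~$o$ has the labels $f_o=e_y$ and $p_o=p$.
 Given a vertex~$i$, use the assumption to write $p_i$ as a finite sum
$$
 p_i=\sum\nolimits_{j\in J_i}g_jp_j,
 \qquad x_j\prec x_i,\quad g_j\in\sE(x_j,x_i),\quad p_j\in K(x_j).
$$
 Take the indices $j\in J_i$ as the children of~$i$, and put
$f_j=f_ig_j$.

 A vertex~$i$ of depth~$n$ with $x_i=x$ gives a strictly increasing chain
of $n+1$ objects in the finite interval $[x,y]$.
 So the vertices with $x_i=x$ have bounded depth.
 There are finitely many vertices of each depth, and therefore the family
$(f_i)$ is summable.
 Every vertex except the root has exactly one parent, so
\eqref{associativity} gives
$$
 p+\sum_{i\ne o}f_ip_i\,=\,\sum_if_ip_i
 \,=\,\sum_if_i\Bigl(\,\sum_{j\in J_i}g_jp_j\Bigr)
 \,=\,\sum_{j\ne o}f_jp_j.
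$$
 Hence $p=0$.
\end{proof}

\begin{proof}[Proof of the ``only if'' implication in
Theorem~\ref{main-theorem}]
 Let $P=\Theta_\sE(\fP)$.
 For a finite set of objects $A$, put
$$
 P_A(y)=\sum\nolimits_{z\notin A}\sE(z,y)P(z)\,\subset\,P(y).
$$
 These subspaces decrease as $A$ grows.
 Since $P(y)$ is finite-dimensional, there is a finite set $A_y$ for
which $K(y)=P_{A_y}(y)$ has the least possible dimension.
 Then $P_A(y)=K(y)$ for all finite $A\supset A_y$.

 Fix~$y$, and choose a finite set $A$ containing $[y,y]$, \,$A_y$, and
all the sets $A_x$ with $x\in X_y$.
 By~\eqref{factorization},
$$
 K(y)=P_A(y)=\sum_{x\in X_y}\sE(x,y)P_A(x)=\sum_{x\in X_y}\sE(x,y)K(x).
$$
 This holds for every~$y$, so Lemma~\ref{nakayama} yields $K(y)=0$.
 In other words, $\sE(z,y)P(z)=0$ for all $z\notin A_y$.
\end{proof}

 It is asked in~\cite[Question~4.12]{Plf} whether
finite-dimensionality of the single space $P(y)$ suffices for
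the conclusion at~$y$.
 The following example shows that it does not.

\begin{ex} \label{one-object-counterex}
 Let $\sE$ be the $k$-linearization of the ordered set of nonpositive
integers, with a basis morphism $f_{m,n}\colon m\rarrow n$ for each pair
$m\le n$.
 It is lower strictly locally finite, with $X_n=\{n-1\}$.
 Consider the free contramodule $\C^*$, in which
$\pi(t)(c)=\sum t(c_{(2)})(c_{(1)})$ and the action of $\C^*$ is the left
multiplication.

 Every vector subspace $V$ of $e_0\C^*=\prod_{m\le0}kf_{m,0}$ is
a subcontramodule of~$\C^*$.
 Indeed, $e_0$ is the only basis morphism with source~$0$, so for
a linear map $t\colon\C\rarrow V$ we have
$$
 \pi(t)=\sum\nolimits_{f\in B}f\,t(f^*)
 =\sum\nolimits_{f\in B}(fe_0)\,t(f^*)=t(e_0^*)\in V.
$$
 The vectors $f_{m,0}$ are linearly independent, so some linear function
on $e_0\C^*$ takes the value~$1$ on all of them.
 Let $V$ be its kernel, and put $P=\Theta_\sE(\C^*/V)$.
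 Then $P(0)$ is one-dimensional.
 Yet for every $m\le0$ the morphism $f_{m,0}$ takes the class of $e_m$
in $P(m)$ to the nonzero class of $f_{m,0}$ in~$P(0)$.
\end{ex}

\Section{Full-and-Faithfulness of the Forgetful Functor}
\label{fully-faithful-secn}

 To treat morphisms, we apply Lemma~\ref{nakayama} to the subspaces
measuring the failure of a module map to preserve infinite sums.
 This is modelled on the uniqueness arguments for summation operations
in~\cite[Sections~3--4]{Pcta}.
 Related theorems for conilpotent coalgebras and for topological rings
are~\cite[Theorem~2.1]{Psm}, \cite[Theorem~3.1]{Pper},
and~\cite[Theorem~6.2]{Pflat}.
 The contramodules in the next theorem need not be locally finite.

\begin{thm}[{\cite[Theorem~3.7]{Plf}}] \label{fully-faithful}
 The functor\/ $\Theta_\sE\colon\C_\sE\Contra\rarrow\sE\Modl$ is fully
faithful for every lower strictly locally finite $k$-linear
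category\/~$\sE$.
\end{thm}

\begin{proof}
 Let $P=\Theta_\sE(\fP)$ and $Q=\Theta_\sE(\fQ)$.
 By~\eqref{axioms} and~\eqref{associativity}, the rules
$p\mapsto(e_xp)_x$ and $(p_x)_x\mapsto\sum_xe_xp_x$ are mutually inverse
isomorphisms between $\fP$ and $\prod_xP(x)$; and likewise for~$\fQ$.
 So an $\sE$-module morphism $P\rarrow Q$ extends uniquely to a linear
map $\phi\colon\fP\rarrow\fQ$ commuting with all the morphisms of~$\sE$.
 It remains to check that $\phi$ is compatible with~$\pi$.

 Let $K(y)\subset Q(y)$ be spanned by the differences
$$
 d=\phi\Bigl(\sum\nolimits_if_ip_i\Bigr)-\sum\nolimits_if_i\phi(p_i),
$$
where $p_i\in\fP$, \ $f_i\in\sE(z_i,y)$, and each object occurs only
finitely often among the~$z_i$.
 Deleting finitely many indices does not change~$d$, so we may assume
that $z_i\notin[y,y]$ for all~$i$.
 Let $h_l\colon x_l\rarrow y$, \,$1\le l\le m$, be the elements of $B_y$
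with source in~$X_y$.
 By~\eqref{factorization}, we can write $f_i=\sum_{l=1}^mh_lg_{li}$ with
$g_{li}\in\sE(z_i,x_l)$.
 Now \eqref{associativity} gives
$$
 d=\sum_{l=1}^mh_l\Bigl(\phi\Bigl(\sum\nolimits_ig_{li}p_i\Bigr)
 -\sum\nolimits_ig_{li}\phi(p_i)\Bigr)
 \,\in\,\sum_{l=1}^mh_lK(x_l).
$$
 By Lemma~\ref{nakayama}, all the spaces $K(y)$ vanish.

 Finally, any $t\in\Hom_k(\C,\fP)$ satisfies
$\pi(t)=\sum_{f\in B}f\,t(f^*)$, whence
$e_y\pi(t)=\sum_{f\in B_y}f\,t(f^*)$.
 The same formula holds for $\phi\circ t$.
 Therefore $e_y\bigl(\phi(\pi(t))-\pi(\phi\circ t)\bigr)\in K(y)=0$ for
all~$y$, and so $\phi(\pi(t))=\pi(\phi\circ t)$.
\end{proof}

 Together, Theorems~\ref{main-theorem} and~\ref{fully-faithful} show
that, for a lower strictly locally finite category~$\sE$, the functor
$\Theta_\sE$ restricts to an equivalence between the category of locally
finite left $\C_\sE$-contramodules and the category of locally finite
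contrafinite left $\sE$-modules.

\bigskip

\end{document}
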